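# TCTL & Its Non-Punctual Fragments: Relaxing Punctuality When Time Branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability of Timed Computation Tree Logic (TCTL) over dense time is undecidable, and the classical proof uses equality in the timing constraints. We show that TCTL without equality is decidable, and EXPTIME-complete, over the general dense structures of Alur, Courcoubetis and Dill. Decidability was previously known for restricted models, such as those generated by timed graphs. If the existential until may carry any non-punctual interval, the problem is 2EXPTIME-complete. The universal until behaves differently: the single modality $\mathsf{AF}_{(1,2)}$ makes satisfiability $\Sigma^1_1$-hard. Hence the branching-time counterpart of MITL is undecidable. All three results hold with or without finite variability, and with or without limit closure.

## 1 Introduction and Related Work

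A basic question about a real-time logic is which timing constraints it can have while remaining decidable. For linear time, Alur, Feder and Henzinger [3] showed that it is enough to forbid punctual intervals, which gives the logic MITL. Hirshfeld and Rabinovich [11,12] removed the finite variability assumption from this result. Krishna, Madnani, Mazo and Pandya [13,14] refined non-punctuality to *non-adjacency*, and obtained decidable freeze logics and two-way alternating automata.

For branching time, the standard logic is TCTL, due to Alur, Courcoubetis and Dill [1]. Its models may branch at every real instant. They proved that satisfiability is $\Sigma^1_1$-hard, using constraints of the form "$=c$". La Torre and Napoli [15] considered whether equality or the density of the models is to blame. They showed that without equality one can decide *finite* satisfiability, that is, the existence of a model generated by a timed graph. They also treated a variant of the logic over timed trees [16]. To our knowledge, two questions have remained open. Is satisfiability itself decidable without equality? Is it decidable with all non-punctual intervals, as in linear time?

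Our first main result answers the first question positively:

$$\text{satisfiability of TCTL without equality is EXPTIME-complete.}\tag{1}$$

Constants are written in binary, and no restriction is placed on branching or variability. The complexity is therefore that of untimed CTL. The procedure extends to existential untils with arbitrary non-punctual intervals.

Our second main result answers the second question negatively. Side branches of a model can measure an exact delay, even though no interval in the formula is punctual. Table 1 gives the resulting picture.

| Intervals on $\mathsf{EU}$ | Intervals on $\mathsf{AU}$ | Satisfiability |
|---|---|---|
| one-sided | one-sided | EXPTIME-complete |
| non-punctual | one-sided | 2EXPTIME-complete |
| one-sided | one-sided, and $(1,2)$ | $\Sigma^1_1$-hard |

*Table 1. Results of this paper. The first row is TCTL without equality.*

The decision procedure uses an abstraction that resembles the **anchored abstraction** of [13,14]. There, positions of a timed word are labelled by intervals that bound their distance from an anchor. Only the first and last position carrying each constraint need to be kept, and untimed methods handle the rest. We put the anchor at a branching point and keep only first and last points of the history leading to it. In a dense history the first and last points become infima and suprema, so we also record whether they are attained. Building a model then becomes a finite game whose moves are linear-time satisfiability questions.

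Several ingredients are borrowed. The dominance of the oldest or newest one-sided obligation goes back to [3], and the ordering of fractional parts to [2]. The determinism of past-time metric operators is studied in [18]. The game follows the pattern of tableau elimination for CTL [8], and treats time divergence as in [7]. The linear-time questions are solved using [5,11,12].

## 2 Preliminaries

Unless stated otherwise, an *interval* is a non-empty interval $I\subseteq(0,\infty)$ with endpoints in $\mathbb N\cup\{\infty\}$. It is *punctual* if it is a singleton, and *one-sided* if $\inf I=0$ or $\sup I=\infty$. An omitted interval is $(0,\infty)$. The *size* of a formula counts its distinct subformulae and the bits of its constants.

### 2.1 Linear-Time Logics over Signals

A *signal* is an arbitrary function from $\mathbb R_{\ge0}$ to valuations of finitely many propositions. At time $t$:

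- $\varphi\,\mathsf U_I\,\psi$ holds iff $\psi$ holds at some $y$ with $y-t\in I$, and $\varphi$ holds on $(t,y)$;
- $\varphi\,\mathsf S_I\,\psi$ holds iff $\psi$ holds at some $x\ge0$ with $t-x\in I$, and $\varphi$ holds on $(x,t)$.

Put $\mathsf F_I\varphi=\top\mathsf U_I\varphi$ and $\mathsf P_I\varphi=\top\mathsf S_I\varphi$, with duals $\mathsf G_I$ and $\mathsf H_I$. The formulae
$$\mathsf K^+\varphi=\neg(\neg\varphi\,\mathsf U\,\top),\qquad \mathsf K^-\varphi=\mathsf P\top\wedge\neg(\neg\varphi\,\mathsf S\,\top)$$
say that $\varphi$ holds arbitrarily close to the right and to the left, respectively.

LTL uses only untimed $\mathsf U$ and $\mathsf S$. QTL adds $\mathsf F_{(0,1)}$ and $\mathsf P_{(0,1)}$. A *model* of a formula is a signal satisfying it at time $0$.

A signal is *finitely variable* if it changes value finitely often in every bounded interval. This is expressible in LTL: each proposition is constant just after every time, and just before every positive time.

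### 2.2 Satisfiability over a Restricted Alphabet

We use the following timer elimination theorem, which holds for arbitrary signals.

**Fact 1 (Hirshfeld and Rabinovich [11,12]).** *From a QTL formula $\Phi$ one can compute in polynomial time an LTL formula $\Phi'$, with additional propositions, such that:*

- *every model of $\Phi$ expands to a model of $\Phi'$;*
- *for every model $\sigma$ of $\Phi'$ there is an increasing bijection $g$ of $\mathbb R_{\ge0}$ such that $\sigma\circ g$ is a model of $\Phi$.*

Our linear-time questions will combine a small formula with an exponentially large table of permitted valuations. Appendix A proves that the table does not cost another exponential.

**Lemma 1.** *Given a QTL formula $\Phi$ of size $m$ and a set $V$ of valuations of its propositions, one can decide in time $2^{\mathrm{poly}(m)}$ whether $\Phi$ has a model with all its values in $V$.*

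## 3 Timed Computation Tree Logic

A *structure* [1] consists of a set $S$ of states labelled with propositions, and a set $\Pi$ of *paths* $\rho:\mathbb R_{\ge0}\to S$. Every state starts some path, and $\Pi$ has two closure properties.

- **Suffix closure.** If $\rho\in\Pi$ and $t\ge0$, then $y\mapsto\rho(t+y)$ is in $\Pi$.
- **Fusion closure.** If $\rho,\rho'\in\Pi$ and $\rho'(0)=\rho(t)$, then $\rho|_{[0,t)}$ followed by $\rho'$ is in $\Pi$.

A structure is *finitely variable* if the labelling of each path is. It is *limit closed* if $\Pi$ contains every function that agrees, on each $[0,t]$, with some path. Imposing neither, one or both of these conditions gives **four classes** of structures.

TCTL formulae are given by
$$\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf E(\varphi\,\mathsf U_I\,\varphi)\mid\mathsf A(\varphi\,\mathsf U_I\,\varphi).$$
A state satisfies $\mathsf E(\varphi\mathsf U_I\psi)$ if some path starting there satisfies $\varphi\mathsf U_I\psi$ at time $0$. For $\mathsf A$, every such path must. We write $\mathsf{AG}_I\varphi=\neg\mathsf{EF}_I\neg\varphi$, $\mathsf{EG}_I\varphi=\neg\mathsf{AF}_I\neg\varphi$ and $\mathsf{AG}^*\varphi=\varphi\wedge\mathsf{AG}\varphi$.

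**Remark.** The until of [1] is non-strict. It is obtained from ours as $\varphi\wedge\mathsf Q(\varphi\mathsf U_I\psi)$, for $\mathsf Q\in\{\mathsf E,\mathsf A\}$, with an extra disjunct $\psi$ if the constraint admits $0$. So our upper bounds cover it. Our lower bounds work under both readings.

**Example 1.** The formula $\neg p\wedge\mathsf{AF}p\wedge\mathsf{AG}^*(\neg p\to\mathsf{EG}_{(0,1]}\neg p)$ holds in a two-state structure whose paths wait for any finite time and then satisfy $p$ forever. It has no limit closed model. The formula $\mathsf{AG}^*(\neg\mathsf E(p\,\mathsf U\top)\wedge\neg\mathsf E(\neg p\,\mathsf U\top))$ is satisfiable, but makes both $p$ and $\neg p$ dense on every path. No timed graph satisfies it.

## 4 Non-Punctual Fragments of TCTL

We consider three fragments, in increasing order.

- $\mathrm{TCTL}_{0,\infty}$ has only one-sided intervals. These are the constraints $<c$, $\le c$, $\ge c$ and $>c$, so this is TCTL without equality.
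- $\mathrm{TCTL}_{\exists np}$ has non-punctual intervals under $\mathsf E$ and one-sided intervals under $\mathsf A$.
- $\mathrm{TCTL}_{np}$ has non-punctual intervals under both quantifiers.

A $\mathrm{TCTL}_{\exists np}$ formula is in *normal form* if each universal until has an interval with infimum $0$.

**Lemma 2.** *Each formula of $\mathrm{TCTL}_{0,\infty}$ or $\mathrm{TCTL}_{\exists np}$ has an equivalent normal form of linear size in the same fragment.*

*Proof.* For $c\ge1$,
$$\begin{aligned}
\mathsf A(\varphi\mathsf U_{(c,\infty)}\psi)&\equiv\mathsf{AG}_{(0,c]}\big(\varphi\wedge\mathsf A(\varphi\mathsf U\psi)\big),\\
\mathsf A(\varphi\mathsf U_{[c,\infty)}\psi)&\equiv\mathsf{AG}_{(0,c)}\varphi\wedge\mathsf{AG}_{(0,c]}\big(\psi\vee(\varphi\wedge\mathsf A(\varphi\mathsf U\psi))\big).
\end{aligned}$$
From left to right, follow a path up to a time $t\in(0,c]$, fuse it with any path from the state reached, and take the witness on the fused path. From right to left, use the suffix at time $c$. ∎

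## 5 Satisfiability Checking

**Theorem 1.** *Over each of the four classes of structures, satisfiability is EXPTIME-complete for $\mathrm{TCTL}_{0,\infty}$ and 2EXPTIME-complete for $\mathrm{TCTL}_{\exists np}$.*

**Theorem 2.** *Over each of the four classes, satisfiability of $\mathrm{TCTL}_{np}$ is $\Sigma^1_1$-hard. This holds already for $\mathrm{TCTL}_{0,\infty}$ extended with $\mathsf{AF}_{(1,2)}$.*

The upper bounds of Theorem 1 are proved in four steps.

1. Express the universal requirements of a formula by an invariant whose timed part looks only at the past (Section 5.1).
2. Abstract a history by finitely many boundary points, anchored at its end (Section 5.2).
3. Characterize satisfiability by a game on histories (Section 5.3).
4. Solve the game on abstractions, using Lemma 1 (Section 5.4).

The matching lower bounds are in Appendix B, and Theorem 2 is proved in Section 5.5. Until then, fix a formula $\varphi_0$ in normal form and an integer $C\ge1$ bounding its constants. Conjoining $\mathsf A(\top\mathsf U\top)$ if necessary, we assume that $\varphi_0$ contains a universal until.

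### 5.1 From Universal Demands to an Invariant

A *type* is a Boolean-consistent truth assignment to the subformulae of $\varphi_0$. A *trace* is a function from $\mathbb R_{\ge0}$ to types. We read it as a signal whose propositions are those subformulae.

A *history* of duration $T\ge0$ is a function $h$ from $[0,T]$ to types. If $\sigma$ is a trace with $\sigma(0)=h(T)$, then $h\sigma$ is the trace obtained by gluing them at that point. Its restriction to $[0,T+t]$ is written $h\sigma[t]$.

Each temporal subformula $\theta$ has a *trigger* $\alpha_\theta$ and a path formula $\gamma_\theta$:

- if $\theta=\mathsf A(\varphi\mathsf U_I\psi)$, then $\alpha_\theta=\theta$ and $\gamma_\theta=\varphi\mathsf U_I\psi$;
- if $\theta=\mathsf E(\varphi\mathsf U_I\psi)$, then $\alpha_\theta=\neg\theta$ and $\gamma_\theta=\neg(\varphi\mathsf U_I\psi)$.

A type satisfying $\alpha_\theta$ has the *universal demand* $\gamma_\theta$. Any other type has the *existential demand* $\neg\gamma_\theta$. Every type also has the existential demand $\top$. A trace is *sound* if at each time it satisfies the universal demands of its current type.

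For $\theta=\mathsf A(\varphi\mathsf U_I\psi)$, put
$$\beta_\theta=\varphi\wedge\neg\psi,\qquad \mathit{Wait}_\theta=\beta_\theta\wedge(\beta_\theta\,\mathsf S\,\alpha_\theta).$$
Let $\mathit{Bad}$ be the disjunction of the following past formulae.

| Subformula $\theta$ | Disjunct |
|---|---|
| $\mathsf E(\varphi\mathsf U_I\psi)$ | $\psi\wedge(\varphi\,\mathsf S_I\,\alpha_\theta)$ |
| $\mathsf A(\varphi\mathsf U_{(0,c)}\psi)$ with $c<\infty$ | $\beta_\theta\,\mathsf S_{[c,\infty)}\,\alpha_\theta$ |
| $\mathsf A(\varphi\mathsf U_{(0,c]}\psi)$ | $\beta_\theta\wedge(\beta_\theta\,\mathsf S_{[c,\infty)}\,\alpha_\theta)$ |

Finally, let
$$\mathit{Inv}=\neg\mathit{Bad}\wedge\bigwedge_{\theta=\mathsf A(\varphi\mathsf U_I\psi)}\big((\alpha_\theta\vee\mathit{Wait}_\theta)\to\varphi\,\mathsf U\,\psi\big).$$

We will use the following observation twice.

> (∗) If $\varphi\wedge\neg\psi$ fails at some $y>x$, then the truth of $\varphi\mathsf U\psi$ at $x$ depends only on $(x,y]$.

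Indeed, if $\varphi$ fails at $y$, no witness lies beyond $y$. If $\psi$ holds at $y$, a witness beyond $y$ can be replaced by $y$.

**Lemma 3.**

*(a) A trace is sound iff $\mathit{Inv}$ holds at all times.*

*(b) Let $h$ be a prefix of a sound trace, of duration $T$. If $\mathit{Inv}$ holds in $h\sigma$ at all times $\ge T$, then $h\sigma$ is sound.*

*Proof.* (a) For existential $\theta$, the disjunct of $\mathit{Bad}$ holds at $y$ exactly when $y$ is a forbidden witness for an earlier trigger.

Let $\theta$ be universal. In a sound trace, $\varphi\mathsf U\psi$ holds at every trigger. If $\mathit{Wait}_\theta$ holds at $t$ because of a trigger $x$, then the witness for $x$ lies beyond $t$. So $\varphi\mathsf U\psi$ holds at $t$ too.

It remains to compare $\varphi\mathsf U\psi$ with $\varphi\mathsf U_I\psi$ for bounded $I$. Suppose the former holds at a trigger $x$. Since $\inf I=0$, the latter fails at $x$ iff $\beta_\theta$ holds throughout $x+I$. This happens for some trigger iff the corresponding disjunct of $\mathit{Bad}$ holds at some time.

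(b) Let $x<T$. The truth of $\mathit{Bad}$ at $x$ depends only on $h$, so it is false. Suppose $\alpha_\theta\vee\mathit{Wait}_\theta$ holds at $x$. If $\beta_\theta$ fails somewhere in $(x,T]$, then $\varphi\mathsf U\psi$ holds at $x$ by (∗), because it does so in the sound trace extending $h$. Otherwise $\mathit{Wait}_\theta$ holds at $T$. Then $\varphi\mathsf U\psi$ holds at $T$, and hence at $x$. ∎

For $\mathrm{TCTL}_{0,\infty}$, all intervals in $\mathit{Bad}$ are one-sided. For $\mathrm{TCTL}_{\exists np}$ we arrange this by a standard shifting identity (cf. [11]).

**Lemma 4.** *Let $I$ have endpoints $0<l<u<\infty$. Then $\beta\,\mathsf S_I\,\alpha$ is equivalent to a formula built from $\alpha$ and $\beta$ with $O(l)$ Boolean and one-sided since operators, with constants at most $u$.*

*Proof.* First, $\beta\mathsf S_I\alpha\equiv\mathsf P_I\alpha\wedge\beta\,\mathsf S_{I\cup[u,\infty)}\,\alpha$. Indeed, if the witness for the second conjunct is too old, the witness for the first can be used instead.

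In the rest of this proof intervals may contain $0$, which only adds a Boolean test of the present. Let $K$ be the interval from $0$ to $1$ with the same brackets as $I$. For $J=I-l,\ldots,I-1$ we claim that
$$\mathsf P_{J+1}\alpha\equiv\mathsf P_K\big(\mathsf P_{[1,\infty)}\top\wedge\mathsf H_{1-K}\mathsf P_J\alpha\big).$$
Let $B$ be the truth set of $\mathsf P_J\alpha$. The left side holds at $t$ iff $t-1\in B$. The right side holds iff $t-1\in z+K\subseteq B$ for some $z\ge0$. These agree, since $B$ is a union of translates of $J$, and hence of translates of $K$. Apply the identity $l$ times, starting from $\mathsf P_{I-l}\alpha$. ∎

Rewrite $\mathit{Bad}$ by Lemma 4. Let $\mathcal P$ be the set of subformulae of $\mathit{Bad}$ and of all the $\mathit{Wait}_\theta$, and put $N=|\varphi_0|+|\mathcal P|+\log C$. Then $N$ is linear in $|\varphi_0|$ for $\mathrm{TCTL}_{0,\infty}$, and at most exponential for $\mathrm{TCTL}_{\exists np}$.

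### 5.2 Anchored Abstraction of Histories

For $\xi=\beta\,\mathsf S_I\,\alpha$ in $\mathcal P$, let
$$X_\xi(t)=\{x<t:\ \alpha\text{ holds at }x\text{ and }\beta\text{ holds on }(x,t)\}.$$
When this set is non-empty, its *boundary point* $b_\xi(t)$ is its supremum if $I$ is bounded, and its infimum otherwise. Its *age* is $a=t-b_\xi(t)$. Its *flag* says whether $b_\xi(t)\in X_\xi(t)$.

These data determine the truth of $\xi$ at $t$. It holds iff $X_\xi(t)\neq\emptyset$ and the condition below is met.

| $I$ | Condition |
|---|---|
| $(0,c)$ | $a<c$ |
| $(0,c]$ | $a<c$, or $a=c$ and the flag is set |
| $(c,\infty)$ | $a>c$ |
| $[c,\infty)$ | $a>c$, or $a=c$ and the flag is set |

**Example 2.** Let $\alpha$ hold exactly at the times $1-1/n$, for $n\ge1$, and let $\xi=\mathsf P_{(0,1]}\alpha$. At time $2$ the age is $1$ and the flag is unset, so $\xi$ is false. Making $\alpha$ true at time $1$ as well changes only the flag, and makes $\xi$ true.

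Let $h$ have duration $T$. We call its last point the *anchor*, and treat time $0$ as one more boundary point, of age $T$. The *abstraction* $\mathrm{Abs}(h)$ records, at the anchor:

1. the type $h(T)$;
2. which sets $X_\xi(T)$ are non-empty, and their flags;
3. for each age $a$, the number $\min(\lceil a\rceil,C+1)$ and whether $a$ is an integer;
4. the order, including ties, of the fractional parts of all the ages.

There are $2^{\mathrm{poly}(N)}$ abstractions. Each determines the truth of every formula of $\mathcal P$ at the anchor.

**Lemma 5.** *Suppose $\mathrm{Abs}(h)=\mathrm{Abs}(h')$. There is an increasing bijection $g$ of $\mathbb R_{\ge0}$, fixing every integer, such that for every trace $\sigma$ continuing $h$, with $\sigma'=\sigma\circ g^{-1}$,*
$$\mathrm{Abs}(h\sigma[t])=\mathrm{Abs}(h'\sigma'[g(t)])\quad\text{for all }t\ge0.$$

*Proof.* Translate both histories so that their anchors are at time $0$. The fractional parts of corresponding ages $a,a'$ are ordered alike and vanish together. So some increasing bijection of $[-1,0]$ sends each $-\mathrm{frac}(a)$ to $-\mathrm{frac}(a')$. Extend it to $\mathbb R$ by $g(y+1)=g(y)+1$.

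Say that $y$ *matches* $y'$ if either $y'=g(y)$, or both are below $-C$ and $y'-g(y)$ is an integer. By item 3, corresponding boundary points at the anchors match. This includes the starting points of the histories.

If $y$ matches $y'$ and $t\ge0$, then $t-y$ and $g(t)-y'$ compare alike with each of $0,\ldots,C$. Since $g$ is increasing and commutes with integer translations, matching also preserves the integrality of these differences and the order of their fractional parts.

It therefore suffices to prove the following by induction on $\xi\in\mathcal P$, for all $t\ge0$:

- $\xi$ has the same truth value at $t$ in $h\sigma$ as at $g(t)$ in $h'\sigma'$;
- if $\xi$ is a since formula, the two sets $X_\xi$ are both empty, or have matching boundary points and equal flags.

Atoms and Boolean connectives are immediate. Let $\xi=\beta\mathsf S_I\alpha$. The first assertion follows from the second by the table above, and the second holds at $t=0$ by assumption.

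For $t>0$ we have $X_\xi(t)=\mathit{Old}\cup\mathit{New}$. Here $\mathit{Old}$ is $X_\xi(0)$ if $\beta$ holds on $[0,t)$ and is empty otherwise, and $\mathit{New}=X_\xi(t)\cap[0,t)$. Define $\mathit{Old}'$ and $\mathit{New}'$ likewise at $g(t)$.

By the induction hypothesis for $\alpha$ and $\beta$, we have $\mathit{New}'=g(\mathit{New})$, and $\mathit{Old}$ is empty iff $\mathit{Old}'$ is. All old points precede all new points. So an infimum and its flag are those of the first non-empty part, and a supremum and its flag are those of the last non-empty part. In either case the boundary points match and the flags agree. ∎

### 5.3 The Satisfiability Game

Fix one of the four classes. Let $\theta_1,\ldots,\theta_n$ be the universal untils of $\varphi_0$. A *position* is a pair $(h,j)$, where $h$ is a history, say of duration $T$, and $1\le j\le n$. A round between Builder and Spoiler has three steps.

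1. Spoiler picks an existential demand $\eta$ of $h(T)$.
2. Builder picks a *legal answer*, and loses if there is none. This is a trace $\sigma$ continuing $h$ such that $\sigma$ satisfies $\eta$ at $0$ and $h\sigma$ satisfies $\mathit{Inv}$ at all times $\ge T$. For the finitely variable classes, the atomic propositions of $\varphi_0$ must also be finitely variable in $\sigma$.
3. Spoiler picks a *cut* $t>0$. The next position is $(h\sigma[t],j')$.

For the two classes without limit closure, $j'=j$ and every round has priority $0$. For the limit closed classes:

- if $\mathit{Wait}_{\theta_j}$ fails somewhere in $(T,T+t]$, the priority is $2$ and $j'$ is the cyclic successor of $j$;
- otherwise $j'=j$, and the priority is $1$ if $(T,T+t]$ contains an integer and $0$ if it does not.

Builder wins an infinite play if the largest priority occurring infinitely often is even. A position $(h,1)$ is *initial* if $h$ has duration $0$ and its type satisfies $\varphi_0$.

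**Lemma 6.** *The formula $\varphi_0$ is satisfiable in the chosen class iff Builder wins from some initial position.*

*Proof.* [⇒] Label each state of a model with its true type. By suffix closure, the trace of every path is sound.

Builder maintains a path from the state satisfying $\varphi_0$ whose trace extends the current history. Given $\eta$, she takes a path from the current state that witnesses $\eta$, answers with its trace, and fuses it onto her path. The answer is legal by Lemma 3(a). This settles the classes without limit closure.

Now let the model be limit closed, and consider an infinite play. If its total duration is finite, priority $1$ occurs finitely often. Otherwise the play follows a path of the model, whose trace is sound. No $\mathit{Wait}_\theta$ holds from some time onwards in a sound trace, since some trigger would then never get its witness. So priority $2$ occurs infinitely often.

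[⇐] Fix a winning strategy. The states of our model are the finite sequences $w=(\eta_1,t_1)\cdots(\eta_k,t_k)$ of Spoiler's moves against it, including the empty sequence. Such a sequence determines a history $h_w$, of duration $T_w$. Label $w$ with the propositions of the last type of $h_w$.

The *route* to $w$ is the function on $[0,T_w]$ that starts at the empty sequence and, for each $i$ and $0<t\le t_i$, has the value
$$(\eta_1,t_1)\cdots(\eta_{i-1},t_{i-1})(\eta_i,t)\quad\text{at time }t_1+\cdots+t_{i-1}+t.$$
For an existential demand $\eta$ at $w$, the *branch* $B_{w,\eta}$ follows the route to $w$ and then visits $w(\eta,t)$ at time $T_w+t$, for all $t>0$. For the limit closed classes we add a *limit branch* for each infinite play of infinite duration that follows the strategy. It is the union of the routes to the prefixes of that play. Let $\Pi$ consist of all suffixes of branches.

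*This is a structure of the chosen class.* Suffix closure is clear, and the demand $\top$ gives a path from every state. A branch through $v$ visits it at time $T_v$, and follows the route to $v$ until then. Hence fusing a suffix of a branch $B$ with a suffix of a branch $B'$ gives a suffix of $B'$. Finite variability is inherited from the answers, since a bounded part of a branch uses finitely many of them.

For limit closure, take a function that agrees with a path on each bounded initial interval, and prepend the route to its first state. The result $B$ follows the route to $B(t)$ on every $[0,t]$. If the lengths of the sequences $B(t)$ are bounded, then $B$ is some $B_{w,\eta}$. Otherwise it is a limit branch.

*Every branch has a sound trace.* For $B_{w,\eta}$, this follows from Lemma 3 by induction on the length of $w$. On a limit branch, every bounded prefix is shared with some $B_{w,\eta}$, so $\mathit{Bad}$ never holds.

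Suppose $\alpha_\theta\vee\mathit{Wait}_\theta$ holds at time $x$ on a limit branch. If $\beta_\theta$ fails later, the required until holds at $x$ by (∗). Otherwise $\mathit{Wait}_\theta$ holds on $(x,\infty)$. The index $j$ then eventually stops moving, so priority $2$ occurs finitely often. As time diverges, priority $1$ occurs infinitely often. This is impossible under a winning strategy. So $\mathit{Inv}$ holds everywhere.

*Truth agrees with the types.* We use induction on subformulae. An existential demand $\eta$ at $w$ is met on $B_{w,\eta}$. A universal demand at $w$ is met on every path from $w$, since that path is a suffix of a sound branch. In particular, the empty sequence satisfies $\varphi_0$. ∎

### 5.4 Solving the Game

For sets of positions $Z_0,Z_1,Z_2$, let $\mathrm{Pre}(Z_0,Z_1,Z_2)$ be the set of positions at which every existential demand has a legal answer such that, for each $i$, all cuts of priority $i$ lead into $Z_i$. By the fixpoint characterization of parity games, which holds on arbitrary arenas [9,20], Builder's winning set is
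$$\nu Z_2.\,\mu Z_1.\,\nu Z_0.\ \mathrm{Pre}(Z_0,Z_1,Z_2).\tag{2}$$
Call a set of positions *saturated* if membership of $(h,j)$ depends only on $(\mathrm{Abs}(h),j)$. We represent such a set by a table.

**Lemma 7.** *If $Z_0,Z_1,Z_2$ are saturated, then so is $\mathrm{Pre}(Z_0,Z_1,Z_2)$, and its table is computable in time $2^{\mathrm{poly}(N)}$.*

*Proof.* Take $h,h',g,\sigma,\sigma'$ as in Lemma 5. Since $g$ is an increasing bijection fixing the integers, it preserves the demand $\eta$, untimed untils and finite variability. The formulae of $\mathcal P$, and whether the time is an integer, can be read from the abstraction. So $\sigma$ is legal iff $\sigma'$ is. Moreover, the cuts $t$ and $g(t)$ give the same priority, index and abstraction. This proves saturation.

To compute the table, we define the abstraction of every prefix of a trace by a QTL formula of size $\mathrm{poly}(N)$, using auxiliary propositions.

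**Clocks.** For a formula $R$, put $D=\neg R\,\mathsf S\,R$. This holds at $t$ iff there is a last $R$-point $p<t$. Introduce a proposition $\mathit{tick}$, put $\mathit{mark}=R\vee\mathit{tick}$, and require at all times
$$\mathit{tick}\leftrightarrow\big(D\wedge\neg\mathsf P_{(0,1)}\mathit{mark}\big).$$
By induction on $\lceil t-p\rceil$, this has exactly one solution: $\mathit{tick}$ holds at $t$ iff $D$ holds and $t-p$ is an integer.

Next introduce $O(\log(C+1))$ propositions for the bits of a number $k$. Where $D$ fails, let $k=0$. Elsewhere, let $k=1$ if the last earlier mark satisfies $R$. Otherwise let $k=\min(k'+1,C+1)$, where $k'$ is the value at that mark. Each bit is defined by a formula $D\wedge(\neg\mathit{mark}\ \mathsf S\ (\mathit{mark}\wedge\chi))$, with $\chi$ a Boolean combination of $R$ and the bits, of polynomial size. The same induction gives $k=\min(\lceil t-p\rceil,C+1)$.

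If two such clocks have non-integer values, their fractional parts are the times since their last marks. The first is at most the second iff $\neg\mathit{mark}_2\ \mathsf S\ \mathit{mark}_1$ holds.

**Boundary points.** For $\xi=\beta\mathsf S_I\alpha$ in $\mathcal P$, the set $X_\xi(t)$ is non-empty iff $\beta\mathsf S\alpha$ holds at $t$. Assume it is, and let $b=b_\xi(t)$.

- If $I$ is bounded, take $R=\alpha\vee\mathsf K^-\alpha$. Here $b$ is the supremum of all $\alpha$-points before $t$. If $b<t$, it is the last $R$-point before $t$. If $b=t$, then $D$ fails, the age is $0$ and the flag is unset.
- If $I$ is unbounded, take $R=(\alpha\vee\mathsf K^+\alpha)\wedge\neg(\beta\wedge\beta\mathsf S\alpha)$. The first conjunct holds at $b=\inf X_\xi(t)$. So does the second, since otherwise $X_\xi(t)$ would contain an earlier point. On $(b,t)$ the formula $\beta\wedge\beta\mathsf S\alpha$ holds. Hence $b$ is the last $R$-point before $t$.

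Whenever $b<t$, the flag is given by $\neg R\ \mathsf S\ (R\wedge\alpha)$. The truth of $\xi$ is a Boolean function of these data, of polynomial size. Working upwards through $\mathcal P$, we name each formula by a proposition defined in this way. A clock with $R=\neg\mathsf P\top$ measures absolute time. Once all the tests above are named by propositions, the valuation at time $t$ determines the abstraction of the prefix ending at $t$.

**The query.** Fix an abstraction $r$, an index $j$ and a demand $\eta$. Add a proposition $\mathit{anch}$, and a clock with $R=\mathit{anch}$. With this clock, the interval of $\eta$ becomes a Boolean test at the witness. Let $\Phi$ contain all the definitions above and state that:

- $\mathit{anch}$ holds exactly once, and $\eta$ holds there;
- $\mathit{Inv}$, and finite variability if required, hold from there on.

Let $\Phi$ also define three propositions. They say that the present time $t$ is after the anchor time $T$, that $\mathit{Wait}_{\theta_j}$ has failed in $(T,t]$, and that $(T,t]$ contains an integer. After the anchor, the valuation at $t$ now determines the priority, index and abstraction produced by cutting there.

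Let $V$ contain the valuations that describe a type and meet two conditions. If $\mathit{anch}$ holds, the abstraction is $r$. After the anchor, a cut of priority $i$ leads into $Z_i$.

Then $\Phi$ has a model with values in $V$ iff some history with abstraction $r$ has an answer to $\eta$ as required by $\mathrm{Pre}$. By the first paragraph, every such history then has one. Lemma 1 decides this in time $2^{\mathrm{poly}(N)}$, and there are $2^{\mathrm{poly}(N)}$ triples $(r,j,\eta)$. ∎

*Proof of the upper bounds in Theorem 1.* Evaluate (2) by nested iteration, starting from the empty or the full set. By Lemma 7, all iterates are saturated. A strictly monotone chain of saturated sets has length $2^{\mathrm{poly}(N)}$, so the evaluation takes time $2^{\mathrm{poly}(N)}$. By Lemma 6, it remains to look for an initial position in the result. The bounds on $N$ from Section 5.1 give EXPTIME and 2EXPTIME. ∎

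### 5.5 Recovering Punctuality from Branching

On one path, the truth set of $\mathsf F_{(1,2)}\varphi$ is a union of unit intervals, apart from truncation at time $0$. The quantifier $\mathsf A$ intersects such sets over many paths, and each path can remove a single point. We use this to express exact delays.

*Proof of Theorem 2.* Consider a nondeterministic two-counter machine. Each transition increments, decrements or zero-tests one counter, and we may assume that it changes the control state. It is $\Sigma^1_1$-hard to decide whether some run from zero counters visits the initial state infinitely often [4].

**Step 1: a linear specification.** This step is the usual encoding of counters by points (cf. [1,4]). We use propositions $z,c_1,c_2,e_1,e_2$, and one proposition $\delta$ for each transition. Write $\mathsf N$ for $\mathsf F_{[1,1]}$.

Initially, $z$ and some transition leaving the initial state hold, and $c_1,c_2$ fail. On $(0,1)$, the propositions $z,c_1,c_2$ fail. At all times we require the following.

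1. Exactly one $\delta$ holds. Also $z\to\mathsf Nz$ and $\neg z\to\mathsf N\neg z$.
2. $z\wedge\delta\to\mathsf G_{(0,1)}\delta$ and $z\wedge\delta\to\mathsf N\bigvee\delta'$, where $\delta'$ ranges over the transitions leaving the target of $\delta$.
3. $(c_i\oplus e_i)\to\mathsf Nc_i$ and $\neg(c_i\oplus e_i)\to\mathsf N\neg c_i$, where $\oplus$ is exclusive or.
4. If $\delta$ changes counter $i$, then $z\wedge\delta\to\mathsf F_{(0,1)}e_i$ and $\delta\wedge e_i\to\mathsf G_{(0,1)}\neg(\delta\wedge e_i)$. Otherwise $\delta\to\neg e_i$.
5. If $\delta$ increments counter $i$, then $\delta\wedge e_i\to\neg c_i$. If it decrements it, then $\delta\wedge e_i\to c_i$. If it tests it for zero, then $\delta\to\neg c_i$.
6. $\mathsf F\bigvee\delta'$, where $\delta'$ ranges over the transitions leaving the initial state.

In any signal satisfying these clauses, $z$ marks the integers and each $[n,n+1)$ carries one transition. That interval contains one $e_i$-point if the transition changes counter $i$, and none otherwise. Clause 3 copies $c_i$ to the next unit interval, flipping it at that point. By induction on $n$, the numbers of $c_i$-points are finite and are the counter values of a run. Clause 6 makes the run recurring.

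Conversely, a recurring run gives a finitely variable signal. Place $e_i$ at a fresh non-integer point for an increment, and at an existing $c_i$-point for a decrement. Clause 4 holds because consecutive transitions differ.

**Step 2: translation.** Every clause has the form $a\to b$, $a\to\mathsf G_Ib$, $a\to\mathsf F_Ib$ or $a\to\mathsf Nb$, with $a,b$ propositional and $I$ one-sided. Take a fresh proposition $m$, marking a main line, and require $m\wedge\mathsf{EG}\,m$.

Translate the first three forms to $\mathsf{AG}^*(m\wedge a\to\chi)$, where $\chi$ is $b$, $\mathsf{AG}_I(m\to b)$ or $\mathsf{AF}_I(m\to b)$, respectively. Translate the initial conditions in the same way, without $\mathsf{AG}^*$. For $a\to\mathsf Nb$, take a fresh proposition $q_b$ and require
$$\mathsf{AG}^*\big(m\wedge\neg b\to\mathsf{EG}_{(0,1)}q_b\big)\ \wedge\ \mathsf{AG}^*\big(m\wedge a\to\mathsf{AF}_{(1,2)}\neg q_b\big).\tag{3}$$

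**Step 3: correctness.** Suppose a state of some structure satisfies the translation. Take a path $\rho$ from it on which $m$ always holds. The labelling of $\rho$ satisfies the initial conditions and the clauses of the first three forms.

Suppose $a\to\mathsf Nb$ fails at time $x$. By the first conjunct of (3), some path from $\rho(x+1)$ has $q_b$ throughout $(0,1)$. Fusion gives a path from $\rho(x)$ with $q_b$ throughout $(1,2)$, contradicting the second conjunct. So all clauses hold, and the machine has a recurring run.

Conversely, take the finitely variable signal of a recurring run as a *spine*, with one state per time. Label it with $m$ and with no $q_b$. For each $b$ occurring in (3) and each time $t$ at which $b$ fails, attach a ray of new states $(t,b,y)$, for $y>0$. On this ray $q_b$ holds for $y<1$, and nothing else ever holds. Paths move at unit speed, and either stay on the spine or end up on one ray. This structure is finitely variable and limit closed.

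Since $m$ fails off the spine, the translations of the initial conditions and of the first three forms hold. The rays give the first conjunct of (3). A path that starts at spine time $x$ and enters a $b$-ray at spine time $t$ has $q_b$ exactly on $(t-x,t-x+1)$. This covers $(1,2)$ only if $t=x+1$. When $a$ holds at $x$, there is no $b$-ray at $x+1$. So the second conjunct holds too. ∎

Openness of the interval plays no role. One can use $\mathsf{EG}_{[1,2]}$ and $\mathsf{AF}_{[2,3]}$ in (3), with $q_b$ true for $1\le y\le2$ on the rays.

## 6 Conclusion and Discussion

**Conclusion:** In the original syntax of TCTL, equality is the only cause of undecidability. Without it, satisfiability is EXPTIME-complete, as stated in (1), despite dense branching and arbitrary variability. With interval constraints, the two path quantifiers differ. Non-punctual intervals cost one exponential under $\mathsf E$, and destroy decidability under $\mathsf A$.

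**Discussion:** Each modality in the proof of Theorem 2 uses a single non-punctual interval, so it meets the non-adjacency condition of [13,14]. Thus a boundary point abstraction resembling that of those papers works in branching time, while their syntactic criterion for decidability does not. We end with three questions.

1) Which automata modalities over anchored interval words can be placed under a path quantifier without losing decidability?

2) Is satisfiability by a timed graph decidable for $\mathrm{TCTL}_{\exists np}$?

3) Can the game of Section 5.3 be turned into a complete axiomatization of $\mathrm{TCTL}_{0,\infty}$?

## Appendix A: Proof of Lemma 1

A *word* is a linear order isomorphic to a non-empty real interval, labelled from a finite alphabet. Let $\mathcal W$ be the least class of words that contains the single points and is closed under these operations:

- the sum $w+w'$, when exactly one of "$w$ has a last point" and "$w'$ has a first point" holds;
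- the sum of $\omega$ copies, or of $\omega^*$ copies, of a word that has exactly one of a first and a last point;
- *shuffles* $\sum_{r\in\mathbb R}w_r$, where the $w_r$ come from a finite family of words with both endpoints, each member occurs for a dense set of indices, and all but countably many $w_r$ are single points.

**Fact 2 (Burgess and Gurevich [5], following [17]).** *A first-order sentence over $<$ and the labels that holds in some word holds in some word of $\mathcal W$.*

The argument below is close to Reynolds' mosaic method [19].

*Proof of Lemma 1.* Reparametrizing time does not change the set of values of a signal. So, by Fact 1, we may assume that $\Phi$ is an LTL formula, leaving its new propositions unconstrained by $V$. Let $m$ now denote its size.

As letters, take the Boolean-consistent truth assignments to the subformulae of $\Phi$ that are permitted by $V$. We seek a word with a first point and no last point, whose first letter satisfies $\Phi$, and in which all until and since labels are correct. This is a first-order condition, so it suffices to search $\mathcal W$.

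For a word $w$ and a subformula $\upsilon=\varphi\mathsf U\psi$, define four bits from the labels.

- $\mathit{all}(w)$: every point has $\varphi$.
- $\mathit{hit}(w)$: some point has $\psi$, and all earlier points have $\varphi$.
- $\mathit{ok}_e(w)$, for $e\in\{0,1\}$: each point $x$ has the label $\upsilon$ iff $\mathit{hit}(w_{>x})\vee(e\wedge\mathit{all}(w_{>x}))$.

On the empty order, $\mathit{all}$ is true and $\mathit{hit}$ is false. The labels for $\upsilon$ are correct iff $\mathit{ok}_0(w)$ holds. Define mirror-image bits for since subformulae.

The *profile* of $w$ consists of all these bits and four more. The latter say whether $w$ has a first point, has a last point, is a single point, and starts with a letter satisfying $\Phi$. There are $2^{O(m)}$ profiles, and the profile tells us whether $w$ is a word we seek.

For an ordered sum $w=\sum_iw_i$ we have:

- $\mathit{all}(w)$ iff $\mathit{all}(w_i)$ for every $i$;
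- $\mathit{hit}(w)$ iff, for some $i$, $\mathit{hit}(w_i)$ holds and $\mathit{all}(w_{i'})$ holds for every $i'<i$;
- $\mathit{ok}_e(w)$ iff $\mathit{ok}_{e_i}(w_i)$ for every $i$, where $e_i=\mathit{hit}(\sum_{i'>i}w_{i'})\vee(e\wedge\mathit{all}(\sum_{i'>i}w_{i'}))$.

These are fixed first-order conditions on the index order, coloured by the sixteen possible values of the four bits. In a shuffle, the index order is dense without endpoints and each colour that occurs is dense. Its first-order theory then depends only on the set of colours. So each operation acts on the four bits of each subformula by a fixed finite table. The last four bits of the profile are immediate.

The family used in a shuffle can be reduced to $O(m)$ members without changing the resulting profile. Keep one single-point word and, for each subformula, one representative of each colour that occurs.

We can therefore compute all profiles of words in $\mathcal W$ by closing the profiles of single letters under the operations. There are $2^{O(m)}$ rounds, and each examines $2^{O(m^2)}$ tuples. ∎

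## Appendix B: Lower Bounds for Theorem 1

In each reduction, a positive instance gives a finitely variable, limit closed model, and any model gives a positive instance. So the bounds hold for all four classes.

**Lemma 8.** *Satisfiability of $\mathrm{TCTL}_{0,\infty}$ is EXPTIME-hard.*

*Proof.* The following problem is EXPTIME-hard [10]. Given modal formulae $\chi_0,\chi_1$, is there a serial Kripke model in which $\chi_0$ holds somewhere and $\chi_1$ holds everywhere? We may assume that $\Diamond\top$ is a conjunct of $\chi_1$.

Take a fresh proposition $b$. Define $\chi'$ by commuting with the Boolean connectives and setting
$$(\Diamond\chi)'=\mathsf E\Big(b\ \mathsf U\ \big(\neg b\wedge\mathsf E(\neg b\ \mathsf U\ (b\wedge\chi'))\big)\Big).$$
Consider $b\wedge\chi_0'\wedge\mathsf{AG}^*(b\to\chi_1')$.

In any structure, the displayed formula is the diamond of a binary relation on the $b$-states. By fusion, every state reachable under this relation lies on a path from the initial state. So a model of the formula yields the required Kripke model.

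Conversely, given a Kripke model, use states $(v,y)$ with $v$ a world and $0\le y<2$. Label them as $v$, adding $b$ when $y<1$. Paths increase $y$ at unit speed and, when it reaches $2$, continue from $(v',0)$ for any successor $v'$ of $v$. By induction, a $b$-state $(v,y)$ satisfies $\chi'$ iff $v$ satisfies $\chi$. ∎

**Lemma 9.** *Satisfiability of $\mathrm{TCTL}_{\exists np}$ is 2EXPTIME-hard.*

*Proof.* We reduce from acceptance by alternating Turing machines in exponential space [6]. Let the tape have $m$ cells, with $m$ in binary. The first and last cells hold a marker $\#$ and are never visited. Every computation ends by looping in an accepting or a rejecting state.

A *content* is a tape symbol, possibly with a control state. A *letter* is a content together with a choice of enabled transition if it has a state. Write successive configurations along the branches of a tree, one letter per node. Label each node with the last three letters of its branch, padded with $\#$ at the start. A label $a$ determines the content $\mathrm{next}(a)$ of its middle cell in the following configuration. That cell lies $m-1$ levels below the node.

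The machine accepts iff there is such a tree without rejecting states in which:

- (a) the first $m$ levels carry the initial configuration;
- (b) every node $m-1$ levels below a node labelled $a$ has content $\mathrm{next}(a)$;
- (c) each node has, for some content, a child with that content, and children for all its letters if it contains a universal state.

Use mutually exclusive propositions for the labels, and a proposition $\mathit{start}$. A content is expressed by the disjunction of the labels ending in it. Put $W=2m$ and $J_k=(kW+m,\ kW+2m)$. Express "a node labelled $a$ has a child labelled $a'$" by
$$\mathsf E\big(a\ \mathsf U_{[W,W+1]}\ (\mathit{start}\wedge a')\big).$$

Under $\mathsf{AG}^*$, require of each state satisfying $\mathit{start}\wedge a$ that $a$ is not rejecting, that $\mathsf{AG}_{J_{m-1}}\mathrm{next}(a)$ holds, and that (c) holds. Condition (c) is a positive Boolean combination of child formulae, over labels $a'$ that correctly extend $a$.

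At the initial state, require $\mathit{start}$ and the root label. Impose (a) by $\mathsf{AG}_{J_k}$ for each non-blank cell $k$, and by one $\mathsf{AG}$ over the convex hull of the windows $J_k$ of the blank cells. The formula has polynomial size and lies in $\mathrm{TCTL}_{\exists np}$.

Given a tree, let each node last exactly $W$ time units, with $\mathit{start}$ at its first instant. This gives a model.

Conversely, in any model, choosing witnesses for the child formulae gives a tree satisfying (c). Fuse the witnesses along a branch from any node. For $k<m$, the descendant $k$ levels below is entered by time $kW+k$, and its label persists until at least time $(k+1)W$. So it covers $J_k$, and the $\mathsf{AG}$ requirements give (a) and (b). ∎
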